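\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta,urlcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\set}[1]{\{ #1 \}}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\emptystring}{\langle\rangle}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\TT}{\mathsf{TT}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\uequiv}{\equiv_{\text{\upshape W}}}
\newcommand{\ured}{\leq_{\text{\upshape W}}}
\newcommand{\fopart}{{}^1}

\begin{document}

\title[The first-order part of the tree pigeonhole principle]{A counting argument for the first-order part of the tree pigeonhole principle}
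\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dzhafarov, Solomon, and Valenti proved that the first-order part of the tree pigeonhole principle is Weihrauch equivalent to the ordinary pigeonhole principle, when neither problem is given a bound on the number of colors. We give a short, self-contained proof of this theorem. The reduction is a greedy walk up the binary tree, steered by the number of strings of each color on a single level. Its verification rests on one elementary counting lemma, and needs no rakes, compactness, or approximations to the Turing jump.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

However the natural numbers are given finitely many colors, infinitely many of them receive the same one. This is the infinite pigeonhole principle, $\RT^1$. Chubb, Hirst, and McNicholl~\cite{CHM} introduced a counterpart of it, $\TT^1$, in which the objects colored are the finite binary strings.

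\begin{statement}[Tree pigeonhole principle]
If $k \geq 1$ and $f : 2^{<\omega} \to k$, then $f$ is constant on some set that is isomorphic to $2^{<\omega}$ under the prefix order.
\end{statement}

How much more $\TT^1$ says than $\RT^1$ has been studied at length in reverse mathematics. Corduan, Groszek, and Mileti~\cite{CGM} showed that $\RCA_0 + \RT^1$ does not prove $\TT^1$. Partial conservation results were obtained by Chong, Li, Wang, and Yang~\cite{CLWY} and by Chong, Wang, and Yang~\cite{CWY}, and Patey~\cite{Patey} has recently proved that $\TT^1$ is $\Pi^1_1$-conservative over $\RCA_0 + \RT^1$.

The parallel question for Weihrauch reducibility was settled by Dzhafarov, Solomon, and Valenti. In the notation recalled in Section~\ref{sec:prelim}, their main theorem~\cite[Theorem 5.7]{DSV} is that
\[
	\fopart\TT^1_\N \ured \RT^1_\N.
\]
Their proof is the only one of this theorem known to us. It passes to a cone in which every surviving color is dense, and builds there a \emph{rake}, a widely branching structure that cycles through these colors. The rake is cut to finite height by compactness of a $\Pi^0_1$ class, and a monochromatic subset is extracted from it by a backward induction. The reduction then combines a $\Delta^0_2$ approximation to the finite rake with approximations to $\Sigma^0_2$ sets of colors attached to its leaves.

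In this article we prove the same theorem without any of these steps. The task is to point to a finite monochromatic set on which a given computation halts, and which can be continued to a full solution. To make our $t$th guess, we walk up the tree through such finite sets, using each color at most once. We leave each set by the leaf above which its color is \emph{rarest} on level $t$. When the walk stops, we take the color that is \emph{most common} on level $t$ above our position, and guess the set of that color that we passed through. The color is then plentiful above the worst leaf of this set, and so above all of its leaves. If this happens for infinitely many $t$, the set can be continued.

Both ingredients have precedents. To handle the case of two colors, Pauly~\cite[Section 5]{Pauly} fixes one finite monochromatic set and searches above each of its leaves for one of the other color; he then chooses among these by tests for topological density. Our walk iterates his arrangement. The resulting search, finitely branching and of bounded depth, also resembles the bounded monotone enumerations of Chong, Slaman, and Yang~\cite{CSY}, which correspond to the arithmetical principle used in~\cite{CLWY}. Lemma~\ref{lem:heavy} is a weak form of the density theorem of Bicker and Voigt~\cite[Theorem 2.3]{BV} (see also~\cite{DKK}), and we prove it directly. Counting colors on levels was applied to $\TT^1$, in a finitary setting, in~\cite[Section 2]{CWY}. As in~\cite{DSV} and~\cite{Pauly}, we check extendibility one leaf at a time. What we add is the rule of the rarest leaf and the most common color, which reduces this check to a single chain of inequalities.

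\section{Preliminaries}\label{sec:prelim}

We follow the notation of~\cite{DSV}. The prefix order on strings is $\preceq$, and $\emptystring$ is the empty string. For $n \leq \omega$, we write $S \cong 2^{<n}$ if $S \subseteq 2^{<\omega}$ is isomorphic under $\preceq$ to the set of binary strings of length less than $n$. The \emph{root} of a non-empty such $S$ is its $\preceq$-least element, and its \emph{leaves} are its $\preceq$-maximal elements.

A \emph{problem} assigns to each of its \emph{instances} a non-empty set of \emph{solutions}. We write $\mathsf{P} \ured \mathsf{Q}$, and call $\mathsf{P}$ \emph{Weihrauch reducible} to $\mathsf{Q}$, if one Turing functional turns each $\mathsf{P}$-instance $x$ into a $\mathsf{Q}$-instance, and a second turns $x$ and any solution to that $\mathsf{Q}$-instance into a solution to $x$. Reducibility in both directions is denoted by $\uequiv$. We need the following problems. The third is the \emph{first-order part} of the second, in the sense of Dzhafarov, Solomon, and Yokoyama~\cite{DSY}.

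\begin{definition}
\
\begin{enumerate}
	\item An instance of $\RT^1_\N$ is a function $d : \omega \to \omega$ with finite range. A solution is an infinite set on which $d$ is constant.
	\item An instance of $\TT^1_\N$ is a function $f : 2^{<\omega} \to \omega$ with finite range. A solution is an $H \cong 2^{<\omega}$ on which $f$ is constant.
	\item An instance of $\fopart\TT^1_\N$ is a triple $\seq{A,\Delta,\Gamma}$, consisting of a set and two Turing functionals, such that $\Delta(A)$ is an instance of $\TT^1_\N$ and $\Gamma(A,H)(0)$ halts for each solution $H$ to $\Delta(A)$. The solutions to the triple are the outputs of these computations.
\end{enumerate}
\end{definition}

\noindent In none of these is a bound on the range supplied with the instance.

Given a coloring $f$, call a finite non-empty $S \cong 2^{<n}$ \emph{extendible} if $f$ has a solution $H \supseteq S$ such that each element of $H \setminus S$ extends a leaf of $S$. The next definition and lemma record what we need about the finite use of computations.

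\begin{definition}
Fix an instance $\seq{A,\Delta,\Gamma}$ of $\fopart\TT^1_\N$. A \emph{candidate} is a set $S \cong 2^{<n}$, with $1 \leq n < \omega$, such that $\Delta(A)$ is constant on $S$ and $\Gamma(A,S)(0)$ halts without asking whether any proper extension of a leaf of $S$ belongs to $S$.
\end{definition}

\noindent The set of candidates is computably enumerable in the instance, uniformly.

\begin{lemma}\label{lem:use}
Fix an instance $\seq{A,\Delta,\Gamma}$ of $\fopart\TT^1_\N$.
\begin{enumerate}
	\item Every solution to $\Delta(A)$ has a subset that is a candidate.
	\item If $S$ is an extendible candidate, then $\Gamma(A,S)(0)$ is a solution to $\seq{A,\Delta,\Gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $H$ be a solution, and choose $n \geq 1$ so that $\Gamma(A,H)(0)$ asks $H$ only about strings of length less than $n$. Let $S \cong 2^{<n}$ consist of the elements of $H$ with fewer than $n$ proper prefixes in $H$. All proper extensions of leaves of $S$, including all elements of $H \setminus S$, have length at least $n$. So $S$ is a candidate. For (2), if $H$ witnesses that $S$ is extendible, then $H$ and $S$ agree on every query made by $\Gamma(A,S)(0)$. Hence $\Gamma(A,S)(0) = \Gamma(A,H)(0)$.
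\end{proof}

\section{Building monochromatic solutions by counting}\label{sec:counting}

Throughout this section, fix $k \geq 1$ and $f : 2^{<\omega} \to k$.

\begin{definition}
For $c,t \in \omega$ and $\sigma \in 2^{<\omega}$, let
\[
	w_t(c,\sigma) = 2^{-t} \cdot |\set{\rho \succeq \sigma : |\rho| = t \text{ and } f(\rho) = c}|.
\]
We call $\sigma$ \emph{$c$-heavy} if $\limsup_t w_t(c,\sigma) > 0$.
\end{definition}

\noindent Note that $w_t(c,\sigma) \leq 2^{-|\sigma|}$, and that $w_t(c,\sigma)$ cannot increase when $\sigma$ is extended. Also,
\begin{equation}\label{eq:sum}
	\sum_{c<k} w_t(c,\sigma) = 2^{-|\sigma|} \quad \text{for all } t \geq |\sigma|.
\end{equation}
In particular, every string is $c$-heavy for some $c < k$.

\begin{lemma}\label{lem:heavy}
Every $c$-heavy string has two incomparable $c$-heavy extensions of color $c$. Consequently, the following hold.
\begin{enumerate}
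	\item If a finite non-empty $S \cong 2^{<n}$ is monochromatic with color $c$, and all its leaves are $c$-heavy, then $S$ is extendible.
	\item If $\sigma$ is $c$-heavy, then $f$ has a solution of color $c$ whose root extends $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be $c$-heavy, and choose $m \geq |\sigma|$ with $2^{-m} < \limsup_t w_t(c,\sigma)$. For $t \geq m$, the number $w_t(c,\sigma)$ is the sum of $w_t(c,\tau)$ over the finitely many $\tau \succeq \sigma$ of length $m$. Each term is at most $2^{-m}$, so at least two of these $\tau$ are $c$-heavy.

It now suffices to show that any $c$-heavy $\tau$ has a $c$-heavy extension of color $c$. Let $B$ be the set of $\preceq$-minimal elements of $\set{\rho \succeq \tau : f(\rho) = c}$. Each extension of $\tau$ of color $c$ extends exactly one element of $B$, so $w_t(c,\tau) = \sum_{\rho \in B} w_t(c,\rho)$ for all $t$. If no element of $B$ were $c$-heavy, then for every finite $F \subseteq B$ we would have
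\[
	\limsup_t w_t(c,\tau) \leq \sum_{\rho \in B \setminus F} 2^{-|\rho|}.
\]
But $B$ is an antichain, so $\sum_{\rho \in B} 2^{-|\rho|} \leq 1$, and the right side can be made arbitrarily small. This contradicts the heaviness of $\tau$.

For (1), add to $S$ two incomparable $c$-heavy extensions of color $c$ above each leaf, repeat this with the new leaves, and so on. The union is the required solution. For (2), apply (1) to $\set{\rho}$, where $\rho \succeq \sigma$ is $c$-heavy and has color $c$.
\end{proof}

\section{Unbounded number of colors}\label{sec:main}

With Lemma~\ref{lem:heavy} in hand, we can describe the reduction.

\begin{theorem}[Dzhafarov, Solomon, and Valenti]\label{thm:main}
$\fopart\TT^1_\N \ured \RT^1_\N$.
\end{theorem}

\begin{proof}
Fix an instance $\seq{A,\Delta,\Gamma}$, let $f = \Delta(A)$, and let $k$ be such that $f : 2^{<\omega} \to k$. The number $k$ is used only in the verification. Uniformly in the instance, we compute a function $d : \omega \to \omega$ with finite range such that every value taken infinitely often is a solution to $\seq{A,\Delta,\Gamma}$. This suffices, since from any $\RT^1_\N$-solution $M$ to $d$ we can then return $d(\min M)$.

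Candidates exist, by Lemmas~\ref{lem:heavy}~(2) and~\ref{lem:use}~(1). Let $S_0,S_1,\ldots$ list all of them, possibly with repetitions, uniformly computably in the instance.

\medskip
\noindent\emph{Construction.} To compute $d(t)$ we carry out the following \emph{$t$th walk}, breaking all ties in favor of the least option. Start with a marker at $\emptystring$ and with nothing selected, and examine $S_0,\ldots,S_t$ in order. Suppose $S_i$ is being examined, and has color $c$.
\begin{itemize}
	\item If the root of $S_i$ extends the marker's position, and this walk has not yet selected a candidate of color $c$, then \emph{select} $S_i$, and move the marker to the leaf $\lambda$ of $S_i$ that minimizes $w_t(c,\lambda)$.
	\item Otherwise, do nothing.
\end{itemize}
The marker only ever moves to extensions of its position. Let $\sigma_t$ be its final position, and let $c_t$ be the color $c$ that maximizes $w_t(c,\sigma_t)$. Then $c_t < k$, and we can find $c_t$ by evaluating $f$ on the strings of length $t$. If the walk selected a candidate $S$ of color $c_t$, let $d(t) = \Gamma(A,S)(0)$. If not, let $d(t) = 0$.

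\medskip
\noindent\emph{The range of $d$ is finite.} The \emph{route} of a walk is the list $\seq{i_0,\lambda_0},\ldots,\seq{i_{m-1},\lambda_{m-1}}$ of the indices of the candidates it selects, paired with the leaves it moves to. The selected candidates have distinct colors, so $m \leq k$. We always have $i_0 = 0$. For $0 < j < m$, the index $i_j$ is the least $i > i_{j-1}$ such that the root of $S_i$ extends $\lambda_{j-1}$ and the color of $S_i$ differs from those of $S_{i_0},\ldots,S_{i_{j-1}}$. This description does not mention $t$. Thus the first $j$ entries of a route leave at most one possibility for $i_j$, and hence finitely many for $\lambda_j$. As routes have length at most $k$, only finitely many occur. So only finitely many candidates are ever selected, and $d$ has finite range.

\medskip
\noindent\emph{Every value taken infinitely often is a solution.} Suppose $d^{-1}(\set{v})$ is infinite. Choose an infinite $T \subseteq d^{-1}(\set{v})$ such that the route of the $t$th walk and the color $c_t = c$ are the same for all $t \in T$. These walks share a final position $\sigma$, and we may assume $\min T \geq |\sigma|$. By \eqref{eq:sum} and the choice of $c_t$, we have $w_t(c,\sigma) \geq 2^{-|\sigma|}/k$ for all $t \in T$.

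In particular, $\sigma$ is $c$-heavy. By Lemmas~\ref{lem:heavy}~(2) and~\ref{lem:use}~(1), some candidate $S_i$ has color $c$ and a root extending $\sigma$. Take $t \in T$ with $t \geq i$. When the $t$th walk examines $S_i$, the marker is at a prefix of $\sigma$, so the walk selects $S_i$ unless it has already selected a candidate of color $c$. Either way, the common route passes through a candidate $S$ of color $c$, and $v = \Gamma(A,S)(0)$.

Let $\lambda^* \preceq \sigma$ be the leaf of $S$ on this route. For every leaf $\lambda$ of $S$ and every $t \in T$, the rule for moving the marker gives
\[
	w_t(c,\lambda) \geq w_t(c,\lambda^*) \geq w_t(c,\sigma) \geq 2^{-|\sigma|}/k.
\]
So every leaf of $S$ is $c$-heavy. Then $S$ is extendible by Lemma~\ref{lem:heavy}~(1), and $v$ is a solution by Lemma~\ref{lem:use}~(2).
\end{proof}

The reverse reduction comes from coloring by levels, as in~\cite{CHM}, and we recover \cite[Corollary 5.8]{DSV}.

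\begin{corollary}
$\fopart\TT^1_\N \uequiv \RT^1_\N$.
\end{corollary}

\begin{proof}
Given an instance $g$ of $\RT^1_\N$, let $A$ be the graph of $g$, let $\Delta(A)$ be the coloring $\sigma \mapsto g(|\sigma|)$, and let $\Gamma(A,H)(0)$ search for an element of $H$ and output its color. A solution to $\Delta(A)$ contains strings of infinitely many lengths. So if $c$ is a solution to $\seq{A,\Delta,\Gamma}$, then $g^{-1}(\set{c})$ is a solution to $g$.
\end{proof}

The same function $d$ also yields the sharper result for two colors proved separately by Pauly~\cite[Section 5]{Pauly}. Here $\fopart\TT^1_2$ is the restriction of $\fopart\TT^1_\N$ to colorings with values in $\set{0,1}$, and $\RT^1_+$ is the variant of $\RT^1_\N$ whose instances include a bound on the range.

\begin{corollary}[Pauly]
$\fopart\TT^1_2 \ured \RT^1_+$.
\end{corollary}

\begin{proof}
Compute the number $\ell$ of leaves of $S_0$. When $k = 2$, each walk selects $S_0$ and at most one further candidate, which is determined by the leaf $\lambda_0$. Counting the default value $0$, it follows that $d$ takes at most $\ell + 2$ values. Renumbering these in order of first appearance gives a coloring $\omega \to \ell + 2$ with the same monochromatic sets as $d$.
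\end{proof}

\section{Questions}

Our argument depends on the fact that a partial solution to $\TT^1$ can be continued above each of its leaves independently. This fails for the Ordered Variable Word theorem, a strengthening of $\TT^1$ in which a single continuation must work above all the leaves at once. Patey's conservation theorem~\cite{Patey} nevertheless holds for that principle. We do not know whether Theorem~\ref{thm:main} does too.

\begin{question}
Regard the Ordered Variable Word theorem over the alphabet $\set{0,1}$ as a problem whose instances are the colorings of $2^{<\omega}$ with finite range. Is its first-order part Weihrauch reducible to $\RT^1_\N$?
\end{question}

\end{document}
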